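\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\id}{id}
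\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Quasi-morphisms on contactomorphism groups\\ of toric contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct monotone homogeneous quasi-morphisms on the universal cover of the contactomorphism group of every closed toric contact manifold of Reeb type outside an explicit combinatorial family. This covers all non-simply connected prequantizations of all closed symplectic toric manifolds, and every prequantization of a monotone one except the standard sphere. The construction replaces the degree in Givental's cohomological index by a discrete valuation, which may be $p$-adic. For prequantizations of monotone toric manifolds, of toric four-manifolds and of products of projective spaces, we show that the excluded family consists exactly of the counterexamples.
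\end{abstract}

\section{Introduction and results}

\subsection{Quasi-morphisms on contactomorphism groups}

In this paper a \textbf{quasi-morphism} on a group is a non-zero real function $\mu$ such that $|\mu(ab)-\mu(a)-\mu(b)|$ is bounded by a constant $D$, and $\mu(a^k)=k\mu(a)$ for $k\in\Z$. Such a function is conjugation-invariant and is additive on commuting elements.

Let $V$ be a closed connected contact manifold with a contact form, and let $\wt\Cont_0(V)$ be the universal cover of the identity component $\Cont_0(V)$ of its contactomorphism group. A contact Hamiltonian $h\colon[0,1]\times V\to\R$ generates an element $\wt\phi_h\in\wt\Cont_0(V)$. We write $R_s$ for the element generated by the constant $s$, that is by the Reeb flow. The bi-invariant relation $\wt\phi\preceq\wt\psi$ of Eliashberg--Polterovich \cite{EP} means that $\wt\phi^{-1}\wt\psi$ is generated by a nonnegative Hamiltonian, and $V$ is \textbf{orderable} if $\preceq$ is a partial order. The following terms come from Borman--Zapolsky \cite{BZ}.

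\begin{defin}
A quasi-morphism $\mu\colon\wt\Cont_0(V)\to\R$
\begin{enumerate}
\item is \textbf{monotone} if $\mu(\wt\phi)\le\mu(\wt\psi)$ whenever $\wt\phi\preceq\wt\psi$;
\item is \textbf{$C^0$-continuous} if $h\mapsto\mu(\wt\phi_h)$ is continuous in the uniform norm;
\item has the \textbf{vanishing property} if $\mu(\wt\phi_h)=0$ whenever $h$ is supported in an open set that some element of $\Cont_0(V)$ displaces from itself.
\end{enumerate}
A closed set $Y\subset V$ is \textbf{$\mu$-superheavy} if $\mu(\wt\phi_h)>0$ for every autonomous $h$ that is positive on $Y$.
\end{defin}

\subsubsection{Earlier constructions}

The basic example is Givental's asymptotic nonlinear Maslov index for $\R P^{2d-1}$ \cite{Giv90}. By reducing it, Borman--Zapolsky \cite[Theorem 1.3]{BZ} proved that a closed \emph{monotone} toric manifold whose conormals have \emph{even} sum has \emph{some} prequantization carrying a quasi-morphism with properties (i)--(iii). Granja--Karshon--Pabiniak--Sandon \cite{GKPS} extended Givental's index to lens spaces, and so weakened evenness to divisibility of the sum by some $k\ge2$. This still leaves out the monotone one-point blow-up of $\CP^2$, as well as all non-monotone bases. Zapolsky \cite{Zap} treated monotone products of even toric manifolds with certain Grassmannians.

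Some consequences of a quasi-morphism have been reached in other ways. Tervil \cite{Ter} found translated points on prequantizations of monotone toric manifolds other than the sphere. Floer theory gives orderability \cite{BKK,CKZ} and nondisplaceable fibers \cite{SUV} under hypotheses on the base or on a filling. See also the work announced by Albers--Shelukhin--Zapolsky in \cite[Section 1.2]{Zap}.

\subsubsection{Quasi-morphisms for toric contact manifolds}

Let $n\ge1$ and $v_1,\dots,v_d\in\Z^{n+1}$. Put $\ell_j(x)=\ip{x,v_j}$ and
$$C=\{x\in\R^{n+1}\mid \ell_j(x)\ge0\text{ for all }j\}.$$
We always assume that $C$ is a \textbf{good cone}: it has interior and contains no line, the $\ell_j$ define distinct facets, and for each $x\in C\setminus0$ the $v_j$ with $\ell_j(x)=0$ are part of a basis of $\Z^{n+1}$. Such a cone determines a closed toric contact manifold $V_C$ of dimension $2n+1$; see Section~\ref{s:reduction}. These are the toric contact manifolds of Reeb type \cite{BG,Ler03}. Over the ray through $x\in C\setminus 0$ lies a torus $T_x\subset V_C$, which is pre-Lagrangian if $x$ is interior.

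Every prequantization of a closed symplectic toric manifold $(M,\omega)$ is of this form. Indeed, scale $\omega$ so that the fibers have Reeb length one. The moment polytope $\Delta$ is then a lattice polytope after a translation, and $C$ is the cone over $\Delta\times\{1\}$.

\begin{defin}
For $x$ in the interior of $C$, let $I(x)$ be the set of indices $j$ for which $\ell_j(x)$ is smallest. The cone $C$ is \textbf{exceptional} if for every such $x$ the vectors $v_j$, $j\in I(x)$, are linearly independent and are part of a basis of $\Z^{n+1}$.
\end{defin}

Here is the main result.

\begin{thm}\label{t:main}
If the good cone $C$ is not exceptional, then there is a quasi-morphism
$$\mu\colon\wt\Cont_0(V_C)\to\R$$
that is monotone and $C^0$-continuous and has the vanishing property. Moreover one of the pre-Lagrangian tori $T_x$ is $\mu$-superheavy.
\end{thm}

\begin{coroll}\label{c:main}
The conclusion of Theorem~\ref{t:main} holds for
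\begin{enumerate}
\item every $V_C$ that is not simply connected;
\item every prequantization of a closed monotone toric manifold, except the standard contact sphere;
\item the prequantization associated with any Delzant lattice polytope that does not lie between two consecutive parallel lattice hyperplanes.
\end{enumerate}
In particular every closed symplectic toric manifold that has a prequantization has one for which the conclusion holds.
\end{coroll}

The last sentence is \cite[Theorem 1.3]{BZ} with neither monotonicity nor evenness assumed. Its remaining hypothesis is of course necessary. In Section~\ref{s:exceptional} we discuss to what extent Theorem~\ref{t:main} is sharp.

\subsubsection{A quasi-morphism for each valuation}

Equip $\C^d$ with the standard symplectic form $\omega$, its primitive $\alpha_{\rm std}=\frac12\omega(z,dz)$, and the moment map $P(z)=\pi(|z_1|^2,\dots,|z_d|^2)$ of $\T^d=\R^d/\Z^d$. For a closed subgroup $G\subset\T^d$, a \textbf{$G$-Hamiltonian} is a smooth $G$-invariant function $H$ on $[0,1]\times(\C^d\setminus0)$ with $H_t(rz)=r^2H_t(z)$ for $r>0$. It generates an isotopy $\Phi_H$ through $\iota_X\omega=-dH_t$. Under time-wise composition these isotopies form a group $\cP_G$, the group of $G$-equivariant contact isotopies of $S^{2d-1}$.

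\begin{thm}\label{t:val}
Let $G\subset\T^d$ be a subtorus with integer lattice $\mf g_\Z\subset\Z^d$, and let $\cO$ be a discrete valuation ring. Let $u\in\mf g_\Z\otimes\cO\subset\cO^d$ be such that each $y_j:=\val(u_j)$ is positive and finite. Put $\varpi=\sum_jy_j$ and $K_y=P^{-1}(\R_{>0}\,y)$. There is a quasi-morphism $\mu_u\colon\cP_G\to\R$, invariant under homotopies with fixed endpoints, with the following properties.
\begin{enumerate}
\item If $c\in\R$ and $H_t\ge c\pi|z|^2$ on $K_y$ for all $t$, then $\mu_u(\Phi_H)\ge c\varpi$. The same holds with both inequalities reversed.
\item If $H$ is supported in a closed $G$-invariant cone in $\C^d\setminus0$ that is displaced by the time-one map of an element of $\cP_G$, then $\mu_u(\Phi_H)=0$.
\end{enumerate}
\end{thm}

The proof, in Section~\ref{s:valproof}, follows Givental's strategy of measuring the sublevel sets of generating functions. For torus actions the usual measurement is an ideal in $H^*(BG)$, as in \cite{FH,Giv95,Ter}. The new step is to specialize the equivariant chain complex at $u$ before taking homology. The result is a numerical index that is exactly additive under joins.

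\subsection{Contact rigidity}

We apply Theorem~\ref{t:val} at the following points of $C$.

\begin{defin}\label{d:balanced}
A lattice point $x$ in the interior of $C$ is \textbf{balanced} if there are lattice vectors $v_{d+1},\dots,v_{d'}$ that are positive on $C\setminus0$, a discrete valuation ring $\cO$, and $u_1,\dots,u_{d'}\in\cO$ with
\begin{equation}\label{e:balanced}
\sum_{j=1}^{d'}u_jv_j=0\quad\text{and}\quad\val(u_j)=\ip{x,v_j}\quad\text{for all }j.
\end{equation}
We allow $d'=d$, and we allow repetitions among the additional vectors.
\end{defin}

This is a version of the critical point equation for the toric potential of Fukaya--Oh--Ohta--Ono \cite{FOOO}. The additional vectors are the redundant inequalities of Wilson--Woodward \cite{WW}.

\begin{thm}\label{t:balanced}
For each balanced point $x$ there is a monotone, $C^0$-continuous quasi-morphism $\mu_x\colon\wt\Cont_0(V_C)\to\R$ with the vanishing property, for which $T_x$ is superheavy. Balanced points on distinct rays give linearly independent quasi-morphisms.
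\end{thm}

By \cite[Corollary 1.12]{BZ}, the torus $T_x$ is then nondisplaceable.

\begin{exam}
Take $\CP^1\times\CP^1$ with factors of areas $2$ and $3$. Its primitive prequantization is simply connected and has conormals $(1,0,0)$, $(-1,0,2)$, $(0,1,0)$, $(0,-1,3)$. The point $x=(2,3,2)$ is balanced: take $u=(12,12,-8,-8)$ and the $2$-adic valuation. A related $p$-adic phenomenon in Rabinowitz Floer homology appears in \cite{AK}.
\end{exam}

\begin{exam}
The vectors $v_1=(3,-1)$ and $v_2=(-1,2)$ give the lens space $S^3/\Z_5$ with weights $(2,1)$. Every lattice point $x=(a,b)$ with $0<a\le b\le 3a/2$ is balanced. To see this, take $\cO=\Q[t]_{(t)}$ and $u_j=t^{\ell_j(x)}$ for $j=1,2$, and add each of $(1,0)$ and $(0,1)$ twice to the list. Both entries of $u_1v_1+u_2v_2$ have valuation at least $b$. So they can be cancelled by two elements of valuation exactly $a$ and two of valuation exactly $b$, respectively. Hence the homogeneous quasi-morphisms on $\wt\Cont_0$ of this lens space form an infinite-dimensional space.
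\end{exam}

\subsection{Orderability and exceptional cones}\label{s:exceptional}

A monotone quasi-morphism forces orderability; see \cite{EP} and \cite[Theorem 1.28]{BZ}. So $V_C$ is orderable whenever $C$ is not exceptional. The orthant is exceptional, and it gives the standard sphere, which is not orderable \cite{EKP}. The next result provides further partial converses to Theorem~\ref{t:main}.

\begin{thm}\label{t:converse}
Let $V=V_C$ be a prequantization of a closed toric manifold $M$.
\begin{enumerate}
\item If $M$ is monotone or $\dim M\le4$, then $V$ is orderable if and only if $C$ is not exceptional.
\item Let $M=\prod_r\CP^{n_r}$, with lines of areas $a_r$. Then $\wt\Cont_0(V)$ has a monotone quasi-morphism with the vanishing property if and only if $C$ is not exceptional. The cone is exceptional precisely when the minimum of $a_r/(n_r+1)$ is attained by a single factor, and that factor has $a_r=1$.
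\item Let $\Delta_0,\dots,\Delta_k\subset\R^{n-k}$, $k\ge1$, be Delzant lattice polytopes with the same normal fan. Let $M$ be the $\CP^k$-bundle with
$$C=\big\{(p,s)\in\R^{n-k}\times\R_{\ge0}^{k+1}\ \big|\ p\in\textstyle\sum_is_i\Lambda\Delta_i\big\}.$$
If the integer $\Lambda$ is large enough, then $V$ is not orderable.
\end{enumerate}
\end{thm}

The proof, in Section~\ref{s:converse}, uses a homogeneous form of McDuff's probes \cite{McD}. Compare the displacement results of Marinkovi\'c--Pabiniak \cite{MP}. The non-orderable examples overlap with those of Hedicke--Shelukhin \cite{HS}, which come from subcritical fillings and polarizations.

We expect that $V_C$ is non-orderable for every exceptional cone, but we have not proved this. What we can show in general is that an exceptional cone has no balanced point (Remark~\ref{r:sharp}).

\section{Proof of the main theorem}

Assuming Theorem~\ref{t:val}, we prove Theorem~\ref{t:balanced} in Section~\ref{s:reduction}. In Section~\ref{s:find} we show that a cone that is not exceptional has a balanced point. Together these two facts give Theorem~\ref{t:main}.

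\subsection{Reduction from the sphere}\label{s:reduction}

Let $v_1,\dots,v_{d'}$ be a list as in Definition~\ref{d:balanced}, and let $G$ be the kernel of the map $\T^{d'}\to\T^{n+1}$ that it defines. The zero level of the moment map of $G$ on $\C^{d'}\setminus0$ is
$$Z=\{z\mid P(z)=(\ip{x,v_j})_j\text{ for some }x\in C\setminus0\}.$$
Since $C$ is good, $G$ acts freely on $Z$. For $d'=d$, the quotient $Z/G$, with the form induced by $\alpha_{\rm std}$, is by definition the symplectization of $V_C$. For $d'>d$ the quotient is the same. Indeed, the additional coordinates do not vanish on $Z$, and $G$ maps onto the torus that rotates them. So they can be made real and positive, after which they contribute nothing to $\alpha_{\rm std}$.

Contact Hamiltonians on $V_C$ are thus the $G$-invariant functions on $Z$ that are homogeneous of degree two. Any such function extends to a $G$-Hamiltonian, by means of an invariant tubular neighborhood and a cutoff. This can be done smoothly in parameters, preserving nonnegativity, and with support in any given invariant conical neighborhood of the original support.

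\begin{lemma}\label{l:cont}
A monotone quasi-morphism $\mu$ on $\wt\Cont_0(V)$ is $C^0$-continuous.
\end{lemma}

\begin{proof}
Homogeneity and monotonicity give $\mu(R_s)=s\mu(R_1)$. Put $a=\wt\phi_h$. If $|h'-h|\le\delta$, then $aR_{-c\delta}\preceq\wt\phi_{h'}\preceq aR_{c\delta}$ with $c$ depending only on $h$. So it suffices to show that $\mu(aR_s)\to\mu(a)$ as $s\to0$. For fixed $k$, the element $a^{-k}(aR_s)^k$ is a product of $k$ conjugates of $R_s$ by elements independent of $s$. It therefore lies between $R_{-c_k|s|}$ and $R_{c_k|s|}$ for some constant $c_k$, and
$$k\,|\mu(aR_s)-\mu(a)|\le D+c_k|s|\,\mu(R_1).$$
Let $s\to0$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:balanced}]
This is the reduction argument of \cite[Theorem 1.8]{BZ} in an equivariant setting. The lattice vectors that are positive on $C\setminus0$ generate $\Z^{n+1}$. Adding such a vector $v$ twice, with coefficients $\pm t^{\ip{x,v}}$ for a uniformizer $t$, preserves \eqref{e:balanced}. So we may assume that $\Z^{d'}\to\Z^{n+1}$ is onto. Then $G$ is connected, and \eqref{e:balanced} says that $u\in\mf g_\Z\otimes\cO$. Theorem~\ref{t:val} gives $\mu_u$, and $K_y\subset Z$ is the preimage of $T_x$.

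Elements of $\cP_G$ preserve $Z$. This yields a homomorphism from $\cP_G$ onto the group of contact isotopies of $V_C$, whose kernel consists of the $\Phi_H$ with $H|_Z=0$. By Theorem~\ref{t:val}(i), $\mu_u$ vanishes on the kernel. If $\kappa$ is in the kernel, then so is $\Phi^{-k}(\Phi\kappa)^k$, and hence $k|\mu_u(\Phi\kappa)-\mu_u(\Phi)|\le D$ for all $k$. Thus $\mu_u$ descends to contact isotopies of $V_C$.

Now lift a homotopy of contact isotopies with fixed endpoints to a smooth family $\Phi_s=\{\Phi_s^t\}_t$ in $\cP_G$. The path $\kappa^t=(\Phi_0^1)^{-1}\Phi_t^1$ lies in the kernel, and $\Phi_1$ is homotopic to $\Phi_0\kappa$ with fixed endpoints. Therefore $\mu_u(\Phi_1)=\mu_u(\Phi_0)$, and we obtain a quasi-morphism $\mu_x$ on $\wt\Cont_0(V_C)$.

By Theorem~\ref{t:val}(i), $T_x$ is superheavy, and $\mu_x(\wt\phi_h)=0$ if $h$ vanishes on $T_x$. These two facts give the linear independence. For the same reason $\mu_x(\wt\phi_h)\ge0$ if $h\ge0$. If $a\preceq b$, then $\id\preceq a^{-k}b^k$, so $k(\mu_x(b)-\mu_x(a))\ge-D$ for all $k\ge1$. Hence $\mu_x$ is monotone, and it is $C^0$-continuous by Lemma~\ref{l:cont}.

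Finally, suppose that $\psi\in\Cont_0(V_C)$ displaces an open set containing the support of $h$. A lift of $\psi$ displaces the preimage of this support in $Z$. By compactness it also displaces a closed invariant conical neighborhood of that preimage. Extend $h$ with support in this neighborhood and apply Theorem~\ref{t:val}(ii).
\end{proof}

\subsection{Finding a balanced point}\label{s:find}

We use three standard facts about the integral closure $\ol J$ of an ideal $J$ in a Noetherian local domain $B$; see \cite[Sections 5.4, 6.3 and 6.8]{SH}.
\begin{enumerate}
\item[(a)] If $B$ is not a field, then it is dominated by a discrete valuation ring of its fraction field.
\item[(b)] An element lies in $\ol J$ if and only if it lies in $J\cO$ for every such ring $\cO$.
\item[(c)] (Ratliff) Suppose that $B$ is formally equidimensional, as it is when it is a localization of a finitely generated $\Z$-algebra. If $J$ has height $r$ and is generated by $r$ elements, then every associated prime of $\ol J$ has height $r$.
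\end{enumerate}

\begin{prop}\label{p:find}
If $C$ is not exceptional, then it has a balanced point, with $d'=d$.
\end{prop}

The idea is that a degeneracy in the sense of Kouchnirenko \cite{Kou}, in any characteristic, forces a critical point of the potential to run into the origin.

\begin{proof}
\textit{A relation with full support.} We first find an interior lattice point $x_0$, a field $\Bbbk$ and elements $\bar c_j\in\Bbbk^\times$ with
\begin{equation}\label{e:degenerate}
\sum_{j\in I(x_0)}\bar c_jv_j=0\quad\text{in }\Bbbk^{n+1}.
\end{equation}
Each set $I(x)$ is realized by a lattice point, since it is prescribed by homogeneous rational linear conditions on $x$. Also, if $j\in I(x)$ and $v_j$ is not in the span of the other vectors indexed by $I(x)$, then a small perturbation of $x$ removes exactly $j$ from $I(x)$.

Suppose that the vectors indexed by some $I(x)$ are dependent over $\Q$, and choose a minimal such set. Every index then occurs in some relation, so a generic relation gives \eqref{e:degenerate} with $\Bbbk=\Q$. Otherwise the vectors indexed by some $I(x)$ are independent over $\Q$ but satisfy a relation modulo a prime $p$. Removing the indices outside its support gives \eqref{e:degenerate} with $\Bbbk=\mathbb F_p$. In both cases put $\bar c_j=1$ for $j\notin I(x_0)$.

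\textit{The Jacobian ideal.} Let $S$ be the monoid of lattice vectors that are nonnegative on $C$. Let $A$ be its monoid ring over the polynomial ring $\Z[c_1,\dots,c_d]$, with monomials $X^v$, $v\in S$. The $X^v$ with $v\ne0$ generate a prime ideal $\mf n$ of height $n+1$. Let $J\subset\mf n$ be the ideal generated by the $n+1$ entries of the vector
$$\sum_{j=1}^dc_jX^{v_j}v_j.$$
Let $B$ be the localization of $A$ at the kernel of the map $A\to\Bbbk$ that kills $\mf n$ and sends $c_j$ to $\bar c_j$. The $c_j$ are units in $B$.

\textit{Step 1: not all the $X^{v_j}$ lie in $\ol{JB}$.} Sending $c_j\mapsto\bar c_j$ and $X^v\mapsto t^{\ip{x_0,v}}$ defines a homomorphism $B\to\Bbbk[t]_{(t)}$. By \eqref{e:degenerate}, the generators of $J$ go to elements of order larger than $\min_j\ell_j(x_0)$. So $X^{v_j}$ is not integral over $JB$ for $j\in I(x_0)$.

\textit{Step 2: all the $X^{v_j}$ lie in $\ol{JA_{\mf n}}$.} If not, then by (b) some $X^{v_j}$ is not in $J\cO$, for a discrete valuation ring $\cO$ dominating $A_{\mf n}$. The residue field of $\cO$ contains $\Q(c_1,\dots,c_d)$. With $t$ a uniformizer we have $X^v=t^{\ip{x,v}}\eta(v)$, where $x$ is an interior lattice point of $C$ and $\eta\colon\Z^{n+1}\to\cO^\times$ is a homomorphism. All generators of $J$ have valuation larger than $\min_j\ell_j(x)$. So the non-zero residues $b_j=c_j\bar\eta(v_j)$ satisfy $\sum_{j\in I(x)}b_jv_j=0$.

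Let $k=|I(x)|$ and let $r$ be the rank of the $v_j$, $j\in I(x)$. The ratios of the $b_j$ generate a field of transcendence degree at most $k-r-1$ over $\Q$. These $v_j$ lie on an affine hyperplane missing the origin, so their differences have rank $r-1$. Hence the ratios of the $\bar\eta(v_j)$ have transcendence degree at most $r-1$. It follows that the ratios of the $c_j$, $j\in I(x)$, have transcendence degree at most $k-2$. This is a contradiction, since that degree is $k-1$.

\textit{Step 3: the solution.} Suppose that $JB$ had radical $\mf nB$. By (c), $\ol{JB}$ would be $\mf nB$-primary, and hence equal to $\ol{JA_{\mf n}}\cap B$. This contradicts Steps 1 and 2. So there is a prime $\mf q\supset JB$ of $B$ that does not contain $\mf n$.

The set $\{v\in S\mid X^v\notin\mf q\}$ is a non-zero face of $S$. If it were a proper face, then the $v_j$ lying in it would form a nonempty part of a lattice basis, because $C$ is good. The relation $\sum_jc_jX^{v_j}v_j=0$ over $B/\mf q$ would then force $X^{v_j}\in\mf q$ for these $j$, which is absurd. So no monomial lies in $\mf q$.

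By (a), choose a discrete valuation ring $\cO$ dominating $B/\mf q$. The function $v\mapsto\val(X^v)$ is additive, and it is finite and positive on $S\setminus0$. It therefore equals $\ip{x,v}$ for an interior lattice point $x$ of $C$. The images $u_j\in\cO$ of the $c_jX^{v_j}$ satisfy \eqref{e:balanced}.
\end{proof}

\subsection{Proof of Corollary~\ref{c:main}}

\begin{proof}
Assume that $C$ is exceptional. We show that $V_C$ is none of the manifolds listed.

At a vertex $x$ of the polyhedron $C^{(1)}=\{\ell_j\ge1\text{ for all }j\}$, the $v_j$ with $j\in I(x)$ span $\R^{n+1}$, so they form a lattice basis. Since $\pi_1(V_C)=\Z^{n+1}/\sum_j\Z v_j$ by \cite{Ler04}, the manifold $V_C$ is simply connected. This proves (i).

For a prequantization of a monotone toric manifold there is an $x$ at which all the $\ell_j$ are equal and positive. Then $v_1,\dots,v_d$ is a lattice basis and $V_C$ is the standard sphere. This proves (ii).

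Let $v$ be a lattice vector that is positive on $C\setminus0$, and let $x$ minimize $\ip{\cdot,v}$ on $C^{(1)}$. Linear programming duality gives
\begin{equation}\label{e:LP}
v=\sum_{j\in I(x)}k_jv_j\quad\text{with}\quad k_j\ge0.
\end{equation}
The $k_j$ are integers, since these $v_j$ are part of a basis. For a prequantization take $v=(0,\dots,0,1)$, so that $\sum k_j\ell_j=1$ on $\Delta$. Each $\ell_j$ is at least $1$ at some vertex of $\Delta$, so $k_j\in\{0,1\}$. Thus there is a set of indices $I$ with
\begin{equation}\label{e:cayley}
\sum_{j\in I}\ell_j=1\quad\text{on }\Delta,
\end{equation}
and $0\le\ell_j\le1$ on $\Delta$ for $j\in I$. This proves (iii).

The last assertion follows from (i), because the quotient of a prequantization by $\Z_2\subset S^1$ is a prequantization that is not simply connected.
\end{proof}

\begin{rem}\label{r:sharp}
An exceptional cone has no balanced point. Indeed, by \eqref{e:LP} each additional vector is a sum of at least two of the $v_1,\dots,v_d$, counted with multiplicity. The terms of lowest valuation in \eqref{e:balanced} would then give a relation among the $v_j$, $j\in I(x)$, over the residue field.
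\end{rem}

\section{Proof of the theorem on valuations}\label{s:valproof}

Fix $G$, $\cO$ and $u$ as in Theorem~\ref{t:val}. Throughout this section $E$ and $E'$ denote representations of $G$ that are sums of copies of the coordinate lines of $\C^d$. We write $|E|$ for the sum of the corresponding numbers $y_j$, so that $|\C^d|=\varpi$.

\subsection{An additive index}

\subsubsection{Twisted homology}

We use a specialization of the singular Cartan model of \cite{GKM,Fra}. Under the shuffle product, the normalized singular chains of a torus form a graded-commutative differential algebra, which acts on the chains of any space on which the torus acts. Odd integral chains square to zero, since the chain groups are torsion-free. Write $u=\sum_iw_i\gamma_i$, where $w_i\in\cO$ and the $\gamma_i$ form a basis of $\mf g_\Z$. Regarding the $\gamma_i$ as loops in $G$, we get a cycle $\gamma=\sum_iw_i\gamma_i\in C_1(G;\cO)$, and $(\partial+\gamma)^2=0$.

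Let $X$ be a $G$-manifold, possibly with corners, and let $U\subset X$ be open and invariant. For $q>\dim X+1$, divide $C_*(X,U;\cO)$ by the acyclic submodule spanned by the chains of degree greater than $q$ and the boundaries of degree $q$. The quotient is a bounded complex of free $\cO$-modules; in degree $q$ it is isomorphic to the module of boundaries of degree $q-1$. Define $\HH(X,U)$ to be its $\Z/2$-graded homology with respect to $\partial+\gamma$, and put $\HH(X)=\HH(X,\emptyset)$.

The canonical filtration of this complex is finite. It gives a spectral sequence from $H_*(X,U;\cO)$ to $\HH(X,U)$, whose first differential is multiplication by $\gamma$. So quasi-isomorphisms commuting with $\gamma$ induce isomorphisms on $\HH$. Consequently $\HH$ is independent of $q$ and has the usual exact sequences of pairs and of Mayer--Vietoris. For the unit circle $S_j$ in the $j$-th coordinate line, the spectral sequence gives
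\begin{equation}\label{e:circle}
\HH(S_j)\cong\cO/(u_j).
\end{equation}
A fixed point of $X$ defines a class in $\HH(X,U)$, because normalized chains of $G$ of positive degree annihilate it.

\begin{lemma}\label{l:kunneth}
For the diagonal action there is a split injection with torsion cokernel
$$\HH(X,U)\otimes\HH(X',U')\to\HH(X\times X',\ U\times X'\cup X\times U').$$
It sends the product of the classes of two fixed points to the class of their product.
\end{lemma}

\begin{proof}
A $\Z/2$-graded complex of free $\cO$-modules is the direct sum of two-term free resolutions of its two homology groups, so the K\"unneth formula applies to the tensor product of the twisted complexes. The Eilenberg--Zilber map identifies the homology of this tensor product with that of the product pair for the differential $\partial+\gamma'+\gamma''$. Here $\gamma'$ and $\gamma''$ are the copies of $\gamma$ in the two factors of $G\times G$. We must compare this differential with $\partial+\gamma^\Delta$, where $\gamma^\Delta$ is the diagonal copy.

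The integral cycle $\delta_i=\gamma_i'+\gamma_i''-\gamma_i^\Delta$ lies in a two-torus in $G\times G$ and bounds there. In this two-torus choose integral $2k$-chains $g_{i,k}$ with $g_{i,0}=1$ and $\partial g_{i,k}=\delta_ig_{i,k-1}$. This is possible by induction: the right side is a cycle since $\delta_i^2=0$, and $H_{2k-1}(\T^2)=0$ for $k\ge2$. The formal sum $g=\prod_i\sum_kw_i^kg_{i,k}$ satisfies $\partial g=(\gamma'+\gamma''-\gamma^\Delta)g$. So as operators
$$(\partial+\gamma^\Delta)\circ g=g\circ(\partial+\gamma'+\gamma'').$$
On the bounded complex, $g$ acts as the identity plus a nilpotent operator, and it fixes the chain of a fixed point.
\end{proof}

\subsubsection{The index of a space}

Let $\wt\HH(U)$ be defined in the same way from the augmented chain complex of $U$. Let $1_U\in\wt\HH(U)$ be the class of the generator in degree $-1$. If $U\subset E$ is open, then $\wt\HH(U)\cong\HH(E,U)$, and $1_U$ corresponds to the class of the origin. If $U$ is empty or has the homology of a sphere, then $\wt\HH(U)\cong\cO$ by the spectral sequence.

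Call $U$ \textbf{admissible} if it has an equivariant map to $E\setminus0$ for some $E$.

\begin{lemma}
If $U$ is admissible, then $\wt\HH(U)/\text{torsion}$ is free of rank one, and $1_U$ is non-zero in it.
\end{lemma}

\begin{proof}
If $U$ maps equivariantly to $S_j$, then it is an equivariant retract of $U\times S_j$, so $\HH(U)$ is torsion by \eqref{e:circle} and Lemma~\ref{l:kunneth}. By Mayer--Vietoris and induction on $\dim E$, the module $\HH(U)$ is torsion for every admissible $U$. The exact sequence
\begin{equation}\label{e:aug}
\HH(U)\to\cO\to\wt\HH(U)\to\HH(U)\to\cO
\end{equation}
shows that $\wt\HH(U)$ has rank one and that $1_U$ is not torsion. The map to $\wt\HH(E\setminus0)\cong\cO$ sends $1_U$ to $1_{E\setminus0}\neq0$. It therefore embeds $\wt\HH(U)/\text{torsion}$ as a non-zero ideal.
\end{proof}

Define the \textbf{index} $\ind U\ge0$ to be the valuation of the coefficient of $1_U$ with respect to a generator of $\wt\HH(U)/\text{torsion}$.

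\begin{lemma}\label{l:space}
For admissible spaces the following hold.
\begin{enumerate}
\item If there is an equivariant map $U\to U'$, then $\ind U\le\ind U'$.
\item For open invariant $U\subset E\setminus0$ and $U'\subset E'\setminus0$,
$$\ind(U\times E'\cup E\times U')=\ind U+\ind U'.$$
\item $\ind(E\setminus0)=|E|$.
\item If $U_1,U_2$ form an open invariant cover of $U$, and $U_1\cap U_2$ is empty or has the homology of a sphere, then $\ind U=\max(\ind U_1,\ind U_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because $1_U$ maps to $1_{U'}$, and (ii) follows from Lemma~\ref{l:kunneth}. By (ii) it suffices to prove (iii) for a line, where it follows from \eqref{e:circle} and \eqref{e:aug}.

In (iv), the module $\wt\HH(U_1\cap U_2)\cong\cO$ injects into $\wt\HH(U_1)$, since the distinguished classes are not torsion. By Mayer--Vietoris, $\wt\HH(U_1)\oplus\wt\HH(U_2)\to\wt\HH(U)$ is onto. As $\cO$ is local, one of the two summands maps onto $\wt\HH(U)/\text{torsion}$. The corresponding $U_i$ has the same index as $U$, and (i) completes the proof.
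\end{proof}

\subsubsection{The index of a function}

For a continuous $G$-invariant function $F\colon E\to\R$ that is homogeneous of degree two, put $\ind F=\ind\{F<0\}\in[0,|E|]$. If $F$ is a Hermitian form with negative space $E^-$, then $\{F<0\}$ contains $E^-\setminus0$ and projects to it, so $\ind F=|E^-|$.

\begin{lemma}\label{l:function}
\begin{enumerate}
\item $\ind(F\oplus F')=\ind F+\ind F'$.
\item If $E=E_0\oplus E_1$, then $0\le\ind F-\ind(F|_{E_0})\le|E_1|$.
\item Let $F_s$ be a continuous family of such functions, each with Lipschitz gradient and with no critical point other than $0$. Then $\ind F_s$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{F\oplus F'<0\}$ is contained in $\{F<0\}\times E'\cup E\times\{F'<0\}$. An equivariant map in the other direction is
$$(e,e')\mapsto\big(\max(-F(e),0)\,e,\ \max(-F'(e'),0)\,e'\big).$$
So (i) follows from Lemma~\ref{l:space}. That lemma also gives (ii), since $\{F<0\}$ contains $\{F|_{E_0}<0\}$ and is contained in $\{F|_{E_0}<0\}\times E_1\cup E_0\times(E_1\setminus0)$.

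For (iii), restrict to the unit sphere and fix $s$. By Euler's identity, $0$ is a regular value of $F_s$ on the sphere. So for small $\epsilon$ the negative gradient flow maps $\{F_s<\epsilon\}$ equivariantly into $\{F_s<-\epsilon\}$, and these two sets have the same index. For $s'$ near $s$, the set $\{F_{s'}<0\}$ lies between them.
\end{proof}

\subsection{Generating functions}

We use Chaperon's discrete action \cite{Cha} in its midpoint form, as in \cite{The,All}.

A \textbf{step} is a $G$-equivariant symplectomorphism $\sigma$ of $\C^d\setminus0$ that commutes with positive scalars and satisfies $\|d\sigma-\id\|<1$. Extend it by $\sigma(0)=0$. The map $z\mapsto w=\frac12(z+\sigma z)$ is then a bi-Lipschitz homeomorphism of $\C^d$. Define the generating function of $\sigma$ by $f(w)=\frac12\omega(z,\sigma z)$. Since $\sigma$ preserves $\alpha_{\rm std}$, differentiation gives
\begin{equation}\label{e:gen}
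df_w(\zeta)=\omega(\zeta,\sigma z-z).
\end{equation}
So $f$ has Lipschitz gradient; it is also $G$-invariant and homogeneous of degree two. For a path of steps $\sigma_t$ generated by $H_t$, one has the Hamilton--Jacobi equation
\begin{equation}\label{e:HJ}
\partial_tf_t(w)=H_t(\sigma_tz),\quad\text{where }w=\tfrac12(z+\sigma_tz).
\end{equation}
If $\theta\in\R^d$ and all $|\theta_j|<\frac16$, then $\exp\theta\in\T^d$ is a step, with $f(w)=\sum_j\tan(\pi\theta_j)|w_j|^2$.

A \textbf{chain} is a sequence of steps $\sigma=(\sigma_1,\dots,\sigma_N)$, and its \textbf{product} is $\sigma_N\cdots\sigma_1$. For $z_1,\dots,z_N\in\C^d$ put $z_{N+1}=z_1$ and $w_k=\frac12(z_k+z_{k+1})$, and define
$$F_\sigma(z_1,\dots,z_N)=\sum_{k=1}^N\Big(\tfrac12\omega(z_k,z_{k+1})-f_k(w_k)\Big),\qquad\iota(\sigma)=\ind F_\sigma-\tfrac{N}{2}\varpi.$$
The number $\iota(\sigma)$ is unchanged by cyclic permutations of the steps, and $|\iota(\sigma)|\le N\varpi/2$.

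Let $X_k$ be the Hamiltonian vector field of $f_k$, and put $\delta_k=z_{k+1}-z_k-X_k(w_k)$. By \eqref{e:gen}, $\delta_k=0$ exactly when $z_{k+1}=\sigma_kz_k$. The derivative of $F_\sigma$ with respect to $z_k$ is $\frac12\omega(\cdot,\delta_k+\delta_{k-1})$. So for odd $N$ the critical points of $F_\sigma$ correspond to the fixed points of the product. Call a chain \textbf{regular} if $N$ is odd and the product fixes only the origin.

\begin{lemma}\label{l:chain}
\begin{enumerate}
\item For a concatenation of chains, $|\iota(\sigma,\sigma')-\iota(\sigma)-\iota(\sigma')|\le2\varpi$.
\item $\iota$ is constant along continuous families of regular chains.
\item If $\sigma$ is regular, then $\iota(\sigma,\id,\id)=\iota(\sigma)$.
\item Let $N$ be odd and $\sigma_k=\exp\theta^{(k)}$, and put $\Theta=\sum_k\theta^{(k)}\in\R^d$. Then $F_\sigma$ is a sum of $d$ Hermitian forms on $\C^N$, one for each coordinate. The $j$-th form has $\frac{N-1}2+\lceil\Theta_j\rceil$ negative eigenvalues. Its nullity is one if $\Theta_j\in\Z$, and zero otherwise. In particular $|\iota(\sigma)-\ip{y,\Theta}|\le\varpi/2$.
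\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $F_{(\sigma,\sigma')}$ to $\{z_1=z_{N+1}=0\}$ is the direct sum of the restrictions of $F_\sigma$ and $F_{\sigma'}$ to the subspaces where their first variables vanish. So (i) follows from Lemma~\ref{l:function}(i) and (ii). Item (ii) follows from Lemma~\ref{l:function}(iii).

For (iii), put $z=(z_1,\dots,z_N)$, $\eta=z_{N+1}-z_1$ and $\zeta=z_{N+2}$. Then
$$F_{(\sigma,\id,\id)}=L(z,\eta)+\tfrac12\omega(\eta,\zeta),\quad\text{where }L(z,0)=F_\sigma(z).$$
Consider $L(z,s\eta)+\frac12\omega(\eta,\zeta)$ for $s\in[0,1]$. At a critical point, the derivatives in $\zeta$, $z$ and $\eta$ give in turn $\eta=0$, $z=0$ and $\zeta=0$. So the index is independent of $s$. At $s=0$ it equals $\ind F_\sigma+\varpi$.

In (iv), the nullity is read off from the fixed points of the product. It is constant on the convex set of angles with a given sum, so the signature is constant there too. We may therefore take all the $\theta^{(k)}$ equal. Then the $j$-th form is diagonal in the basis $(e^{2\pi ikl/N})_k$, $|l|\le\frac{N-1}2$, with values
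$$N\cos^2(\pi l/N)\big(\tan(\pi l/N)-\tan(\pi\Theta_j/N)\big).$$
This is negative exactly when $l<\Theta_j$.
\end{proof}

\begin{lemma}\label{l:sard}
Let $\Psi$ be the time-one map of an element of $\cP_G$. For almost every $\theta\in\R$, the map $e^{-i\theta}\Psi$ has no fixed point in $\C^d\setminus0$.
\end{lemma}

\begin{proof}
The argument of the Hermitian product of $\Psi(z)$ with $z$ is a smooth circle-valued function on an open subset of the unit sphere. By Sard's theorem it suffices to show that a point with $\Psi(z)=e^{i\theta}z$ is critical. We may assume $\theta=0$. Homogeneity gives $d\Psi_z(z)=z$. So the derivative of $\omega(z,\Psi(z))$ in the direction $\zeta$ is $\omega(\zeta,z)+\omega(d\Psi_z(z),d\Psi_z(\zeta))=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:val}}

Let $\Phi=\{\Phi^t\}\in\cP_G$. Call a subdivision $0=t_0\le\dots\le t_N=1$ \textbf{fine} if $N$ is odd and $\Phi^t(\Phi^s)^{-1}$ is a step whenever $s$ and $t$ lie in the same subinterval. A fine subdivision gives a chain $\sigma_k=\Phi^{t_k}(\Phi^{t_{k-1}})^{-1}$, which we call a chain for $\Phi$.

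\subsubsection{Construction and the vanishing property}

\textit{Independence of choices.} Let $\sigma$ and $\sigma'$ be chains for two isotopies that are homotopic with fixed endpoints. By Lemma~\ref{l:sard}, choose a small scalar rotation $\rho$ such that $(\sigma,\rho,\id)$ and $(\sigma',\rho,\id)$ are regular. We claim that $\iota$ takes the same value on these two chains.

By Lemma~\ref{l:chain}(iii) and cyclic symmetry, we may add any even number of subdivision points at $t=0$. Moving the new points while keeping the old ones leaves the subdivision fine. In this way we give both subdivisions the same length, and a mesh so small that every subdivision of that mesh is fine for every isotopy in the homotopy. Now interpolate linearly between the two subdivisions, and follow the homotopy. The product never changes, so the claim follows from Lemma~\ref{l:chain}(ii). By Lemma~\ref{l:chain}(i) we conclude that $|\iota(\sigma)-\iota(\sigma')|\le6\varpi$.

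\textit{The quasi-morphism.} Choose a chain for each $\Phi$, and let $\iota(\Phi)$ be the value of $\iota$ on it. If $\sigma$ and $\tau$ are chains for $\Phi$ and $\Psi$, then $(\tau,\sigma,\id)$ is a chain for an isotopy homotopic to $\Phi\Psi$. By Lemma~\ref{l:chain}(i), the quantity $\iota(\Phi\Psi)-\iota(\Phi)-\iota(\Psi)$ is uniformly bounded. Therefore
$$\mu_u(\Phi)=\lim_{k\to\infty}\iota(\Phi^k)/k$$
exists, where $\Phi^k$ is the power in the group $\cP_G$. It is homogeneous, has bounded defect, and is invariant under homotopies with fixed endpoints. For autonomous $H$ we abbreviate $\mu_u(\Phi_H)$ to $\mu_u(H)$. Lemma~\ref{l:chain}(iv) gives
\begin{equation}\label{e:reeb}
\mu_u(c\pi|z|^2)=c\varpi,
\end{equation}
so $\mu_u\ne0$.

\textit{Monotonicity.} If $H\ge0$, then by \eqref{e:HJ} all steps of a chain $\sigma$ for $\Phi_H$ have $f_k\ge0$. Thus $F_\sigma\le F_{(\id,\dots,\id)}$, and $\iota(\sigma)\ge-\varpi/2$. Applying this to the powers of $\Phi_H$ gives $\mu_u(\Phi_H)\ge0$. If $H\le H'$, then $\Phi_H^{-k}\Phi_{H'}^k$ is a product of conjugates of $\Phi_H^{-1}\Phi_{H'}$, and so it has a nonnegative Hamiltonian. Letting $k\to\infty$ gives
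\begin{equation}\label{e:mono}
\mu_u(\Phi_H)\le\mu_u(\Phi_{H'})\quad\text{whenever }H\le H'.
\end{equation}

\textit{Proof of (ii).} Here we argue as in \cite[Proposition 1.2]{BZ}. Let $\Psi$ displace the cone $A$. By Lemma~\ref{l:sard} we may assume that $\Psi$ has no fixed point in $\C^d\setminus 0$. Fix a regular chain $\tau$ with product $\Psi$, and let $\Phi$ be any isotopy in $\cP_G$ supported in $A$.

No $\Phi^s\Psi$ has a non-zero fixed point $z$. Indeed $\Psi(z)=(\Phi^s)^{-1}(z)$ would lie in $A$ if $z\in A$, and would equal $z$ otherwise. Divide $[0,s]$ into a large even number of equal parts, and let $\sigma^s$ be the resulting chain. By Lemma~\ref{l:chain}(ii) and (iii),
$$\iota(\tau,\sigma^1)=\iota(\tau,\sigma^0)=\iota(\tau).$$
By Lemma~\ref{l:chain}(i), $\iota(\Phi)$ is bounded independently of $\Phi$. Apply this to the powers of $\Phi_H$.

\subsubsection{Concentration on $K_y$}

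For $\lambda\in\R^d$ write $P_\lambda=\ip{\lambda,P}$.

\begin{lemma}\label{l:half}
Suppose that $\ip{\lambda,y}=0$. Let $h\ge0$ be an autonomous $\T^d$-Hamiltonian whose support in $\C^d\setminus0$ lies in $\{P_\lambda>0\}$. Then $\mu_u(h)=0$.
\end{lemma}

\begin{proof}
By \eqref{e:mono} it suffices to prove $\mu_u(h)\le0$. We compare the flow of $h$ with a family of rotations.

\textit{One step.} Let $q_s(w)=\sum_j\tan(\pi s\lambda_j)|w_j|^2$ be the generating function of $\exp(s\lambda)$. Choose a continuous function $a\colon\C^d\setminus0\to[0,1]$, invariant under $\T^d$ and under scaling, that equals $1$ on $\supp h$ and is supported in $\{P_\lambda>0\}$. Since $q_s=sP_\lambda+O(s^3)|w|^2$, there is a small $s_0>0$ such that $q_s>0$ on $\supp a$ for $0<s\le s_0$.

Let $\phi$ be the time-$\epsilon$ map of $h$, where $1/\epsilon$ is a large integer. Its generating function $f$ vanishes outside $\supp h$, and tends to zero uniformly on the unit sphere as $\epsilon\to0$. So for small $\epsilon$,
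\begin{equation}\label{e:compare}
f(w)\le q_{s_0a(w)}(w)\quad\text{for all }w\neq0.
\end{equation}
Let $\sigma=(\phi,\dots,\phi)$ have odd length $N$. We will show that $\iota(\sigma)\le\varpi/2$ for every such $N$. This gives $\mu_u(\epsilon h)\le0$, and hence the lemma.

\textit{A family of Hermitian forms.} For $s\in[0,s_0]^N$, let $Q_s$ be the function $F$ of the chain $(\exp(s_k\lambda))_k$, and put
$$W=\{(s,z)\in[0,s_0]^N\times(\C^d)^N\mid Q_s(z)<0\}.$$
This space is admissible. Choose $b>0$ such that $|f-q_r|\le b|w|^2$ for all $r\in[0,s_0]$. On $\{F_\sigma<0\}$ define
$$\eta(z)=-\frac{F_\sigma(z)}{2Nb}\quad\text{and}\quad s_k(z)=s_0\,a(w_k)\min\Big(1,\frac{|w_k|^2}{\eta(z)}\Big),$$
with $s_k(z)=0$ when $w_k=0$. These functions are continuous and $G$-invariant. We have $Q_{s(z)}(z)-F_\sigma(z)=\sum_k(f-q_{s_k(z)})(w_k)$. By \eqref{e:compare} only the terms with $|w_k|^2<\eta(z)$ can be positive, so
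$$Q_{s(z)}(z)\le F_\sigma(z)+Nb\,\eta(z)<0.$$
Thus $z\mapsto(s(z),z)$ maps $\{F_\sigma<0\}$ equivariantly into $W$. It remains to prove that
\begin{equation}\label{e:W}
\ind W\le\tfrac{N+1}2\varpi.
\end{equation}

\textit{The index of $W$.} For an interval $J\subset[0,Ns_0]$, let $W_J$ be the part of $W$ over the convex set $\{\sum_ks_k\in J\}$. Call $r\in[0,Ns_0]$ a wall if $r\lambda_j\in\Z$ for some $j$ with $\lambda_j\ne0$. There are finitely many walls. If $J$ contains none, then by Lemma~\ref{l:chain}(iv) the signature of $Q_s$ is constant over $J$. The negative eigenspaces then form a vector bundle, and $W_J$ retracts onto its sphere bundle. So $W_J$ is a homotopy sphere or is empty.

Now fix any $r\in[0,Ns_0]$. On the compact slice $\{\sum_ks_k=r\}$ the signature is constant. So for small $\delta>0$ the form $Q_s-\delta|z|^2$ is nondegenerate on this slice, and its negative space $E$ is the nonpositive space of $Q_s$. By Lemma~\ref{l:chain}(iv),
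$$|E|=\sum_jy_j\Big(\tfrac{N+1}2+\lfloor r\lambda_j\rfloor\Big)\le\tfrac{N+1}2\varpi+r\ip{\lambda,y}=\tfrac{N+1}2\varpi.$$
The form remains nondegenerate over a small interval $J$ around $r$. Its negative bundle is equivariantly trivial there, since the base is convex. Projecting to this bundle gives an equivariant map $W_J\to E\setminus0$, so $\ind W_J\le\frac{N+1}2\varpi$.

Cover $[0,Ns_0]$ by finitely many relatively open intervals satisfying this bound, such that only consecutive ones meet and the overlaps contain no walls. Repeated use of Lemma~\ref{l:space}(iv) gives \eqref{e:W}.
\end{proof}

\textit{Proof of (i).} Suppose that $H_t\ge c\pi|z|^2$ on $K_y$, and let $\delta>0$. The unit vectors $z$ with $H_t(z)\le(c-\delta)\pi$ for some $t$ form a compact set disjoint from $K_y$. For each such $z$, the vector $P(z)$ is not a multiple of $y$, so there is $\lambda$ with $\ip{\lambda,y}=0$ and $P_\lambda(z)>0$. Hence there are finitely many $h_i$ as in Lemma~\ref{l:half} with
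$$H_t\ge(c-\delta)\pi|z|^2-\sum_ih_i\quad\text{everywhere}.$$
The functions on the right are $\T^d$-invariant. So their flows commute, and $\mu_u$ is additive on them. By \eqref{e:reeb}, \eqref{e:mono} and Lemma~\ref{l:half} we get $\mu_u(\Phi_H)\ge(c-\delta)\varpi$. Let $\delta\to0$. The reversed inequality is proved in the same way. This completes the proof of Theorem~\ref{t:val}. \qed

\section{Proof of the results on exceptional cones}\label{s:converse}

We use the presentation of $V_C$ in Section~\ref{s:reduction} with $d'=d$, and the contact form induced from the unit sphere. Its Reeb flow is periodic, so $R_s$ is a loop for some $s>0$. Denote this loop by $R$; it is central in $\wt\Cont_0(V_C)$.

\subsection{Infinite probes}

Call $x\in C\setminus0$ \textbf{escaping} if there are an index $i$ and a lattice point $m\in C$ with $\ell_i(m)=1$, such that $x'=x-\ell_i(x)m$ is non-zero and $\ell_j(x')>0$ for every $j\ne i$ with $\ell_j(m)>0$.

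Every non-zero boundary point $x$ is escaping. Indeed, choose $i$ with $\ell_i(x)=0$. Since $C$ is good, there is a lattice point $m$ on which $\ell_i$ is $1$ and the other $\ell_j$ vanishing at $x$ are $0$. Adding a large lattice point from the relative interior of the face of $x$ moves $m$ into $C$.

\begin{lemma}\label{l:escape}
If $x$ is escaping, then $T_x$ has a neighborhood $U$ such that $\wt\phi_h\preceq R$ for every $h$ supported in $U$.
\end{lemma}

\begin{proof}
Put $m_j=\ell_j(m)$ and $J=\{j\ne i\mid m_j>0\}$. On the open cone where $|z_j|^2>m_j|z_i|^2$ for all $j\in J$, define
$$w=z_i\prod_{j\in J}\Big(\frac{z_j}{|z_j|}\Big)^{m_j},\qquad z_j'=z_j\sqrt{1-\frac{m_j|z_i|^2}{|z_j|^2}}\quad\text{for }j\in J,$$
and $z'_j=z_j$ for the other $j\neq i$. In action-angle coordinates one sees that $(w,z')$ preserves $\alpha_{\rm std}$. It maps the cone diffeomorphically onto $\{z_j'\ne0\text{ for }j\in J\}$, with $w\in\C$ unrestricted. The function $w$ is $G$-invariant because $m$ is a lattice point.

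Let $\Omega$ be the part of the cone where $z'\ne0$. It contains the preimage of $T_x$, since $x$ is escaping. On $\Omega$ the function $|z'|\operatorname{Im}w$ is smooth, $G$-invariant and homogeneous of degree two. Its flow preserves each $|z_j'|$ and translates $w$ at the constant speed $|z'|$. So the flow is complete, and since $|z|\ge|w|$ it carries compact subsets of $\Omega$ uniformly to infinity.

Let $U$ be a neighborhood of $T_x$ whose preimage in the unit sphere is relatively compact in $\Omega$. Cut off the Hamiltonian outside a long piece of the trajectory of this preimage. For any $r$ we obtain an element of $\cP_G$ whose time-one map $\Psi$ satisfies $|\Psi(z)|\ge r|z|$ over $U$. Conjugating by the induced contactomorphism divides the uniform norm of a Hamiltonian supported in $U$ by at least $r^2$. So a conjugate of $\wt\phi_h$ is $\preceq R$, and the lemma follows because $R$ is central.
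\end{proof}

\begin{prop}\label{p:nonorder}
If every interior point of $C$ is escaping, then $V_C$ is not orderable.
\end{prop}

\begin{proof}
By Lemma~\ref{l:escape} and a partition of unity, the constant Hamiltonian of $R$ is a finite sum $h_1+\dots+h_r$ of torus-invariant functions, each supported in a set $U$ as in that lemma. Their flows commute, so
$$R^{r+1}=\prod_{i=1}^r\wt\phi_{(r+1)h_i}\preceq R^r.$$
Hence $\id\preceq R_s\preceq R\preceq\id$ for small $s>0$, although $R_s\ne\id$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:converse}}

\begin{proof}[Proof of (i)]
By Theorem~\ref{t:main}, we only need to show that $V$ is not orderable when $C$ is exceptional. If $M$ is monotone, then $V$ is the standard sphere by the proof of Corollary~\ref{c:main}, and \cite{EKP} applies. This covers $\CP^1$ and $\CP^2$.

So let $\Delta$ be a polygon other than a triangle. In \eqref{e:cayley} we have $2\le|I|\le3$. If $|I|=3$, then every vertex lies on two of these three edges, and $\Delta$ is a triangle. Thus $I=\{1,2\}$, say, and $\Delta$ is a trapezoid of height one. Then $v_1,v_2,v_3$ is a lattice basis and
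$$\ell_3+\ell_4=a\ell_1+b\ell_2,$$
where $a,b\ge1$ are the lengths of the parallel sides. We have $ab>1$, since $a=b=1$ is a monotone case.

At an interior point $x$ we therefore have $b\ell_2>\ell_1$ or $a\ell_1>\ell_2$. By symmetry assume the former, and put $t_j=\ell_j(x)/\ell_1(x)$. Then $t_3+t_4>a+1$, so $(\lceil t_3\rceil-1)+(\lceil t_4\rceil-1)\ge a$. Choose integers $0\le m_j<t_j$, $j=3,4$, with $m_3+m_4=a$. The lattice point $m$ with $(\ell_j(m))_j=(1,0,m_3,m_4)$ shows that $x$ is escaping. Apply Proposition~\ref{p:nonorder}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $x$ be the barycenter of $\Delta$. The set $I(x)$ consists of all the facets of those factors that minimize $a_r/(n_r+1)$, and the conormals of the $r$-th factor sum to $(0,\dots,0,a_r)$. If $C$ is exceptional, it follows that there is only one such factor, say the first, and that $a_1=1$. By Theorem~\ref{t:main}, it remains to show that under this numerical condition there is no monotone quasi-morphism $\mu$ with the vanishing property.

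Scale $x$ so that $\ell_j(x)=1$ on the facets of the first factor. On the facets of the $r$-th factor, $r>1$, we then have $\ell_j(x)=t_r:=a_r(n_1+1)/(n_r+1)>1$. Since
$$(n_r+1)(\lceil t_r\rceil-1)\ge(n_r+1)t_r/2\ge a_r,$$
the $r$-th simplex has a lattice point at which all its $\ell_j$ are less than $t_r$. Together with a vertex of the first simplex, these points give a lattice point $m\in\Delta\times\{1\}$ showing that $x$ is escaping.

Lemma~\ref{l:escape}, applied to all integer multiples of an autonomous $h$ supported near $T_x$, gives $\mu(\wt\phi_h)=0$. Every other toric fiber is displaced by a permutation of homogeneous coordinates, which lifts to $\Cont_0(V)$. A torus-invariant partition of unity now gives $\mu(R)=0$. Every element lies between two powers of $R$, so $\mu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (iii)]
The facets of $C$ are given by $s_0,\dots,s_k$ and by functions $L_j$, one for each facet of $\Delta_0$. Index the vertices of $\Delta_i$ as $p_{i,1},\dots,p_{i,r}$ using the common fan, and let $\epsilon_0,\dots,\epsilon_k$ be the standard basis of $\R^{k+1}$. An interior point of $C$ can be written as
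$$x=\sum_is_ix_i,\quad\text{where}\quad x_i=\Big(\Lambda\sum_{a=1}^rt_ap_{i,a},\ \epsilon_i\Big),\quad t_a>0,\quad\sum_at_a=1.$$
Renumber so that $s_0$ is the smallest of the $s_i$ and $t_1\ge1/r$. Let $J$ be the set of facets of $\Delta_0$ through $p_{0,1}$. By the Delzant condition there is a lattice point $m=(q,\epsilon_0)$ with $L_j(m)=\lfloor L_j(x_0)\rfloor$ for $j\in J$. Moreover $|m-x_0|$ is bounded independently of $x$ and $\Lambda$. Put
$$x'=x-s_0m=s_0(x_0-m)+\sum_{i\ge1}s_ix_i.$$
For $j\in J$ we have $L_j(m)\ge0$ and $L_j(x')>0$. For $j\notin J$ we have $L_j(x_i)\ge\Lambda/r$ for all $i$. Since $s_1\ge s_0$, both $L_j(m)$ and $L_j(x')$ are then positive once $\Lambda$ exceeds a bound independent of $x$. So $x$ is escaping from the facet $s_0=0$, and Proposition~\ref{p:nonorder} applies.
\end{proof}

\end{document}
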